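# Diffusion modes and the distribution of interaction shifts in the tunneling spectra of metallic grains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonequilibrium tunneling resonances of a metallic grain are split by amounts of order $\Delta/g$, where $\Delta$ is the level spacing and $g$ the dimensionless conductance. We find the full distribution of these splittings. For a microscopic random-matrix model of a grain of arbitrary shape, we prove that the interaction matrix elements of any finite set of levels converge jointly, with all moments, to a quadratic form in Gaussian matrices, one for each diffusion mode. The characteristic function of a splitting is a product of two spectral determinants. It remains non-Gaussian as $g\to\infty$, and the width of a resonance cluster does not self-average.

---

In a chaotic grain of infinite conductance, the electron–electron interaction reduces to a universal Hamiltonian that treats all orbitals alike [1,2]. At finite $g$ it distinguishes between them, and tunneling spectroscopy can resolve the difference [3]. Agam, Wingreen, Altshuler, Ralph and Tinkham [4] traced the resonance clusters of aluminum particles to this effect: the energy needed to fill a level depends on the nonequilibrium occupation of the others. They estimated the root-mean-square shift to be of order $\Delta/g$. A measured spectrum, however, is a single sample. From what distribution is it drawn?

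Diagrammatic and sigma-model calculations give the covariances of the interaction matrix elements [2,5], and symmetry restricts the form of their cumulants [6]. Model studies often take the elements to be Gaussian [7], although low moments and numerical data for ballistic random waves show large deviations [8]. The closest result to ours concerns a single eigenfunction. Building on Ref. [9], Prigodin and Altshuler [10] used the sigma model to express the distribution of its participation ratio through a spectral determinant. Rigorous work has concentrated on quantities quadratic in the wave functions. It includes Gaussian fluctuations for Wigner matrices [11], ergodicity bounds for band matrices [12], and the limit law of the block weights of a critical unitary ring [13]. We know of no earlier derivation of the joint law of the interaction matrix elements, and of no proof of the $\Delta/g$ law in a microscopic model.

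This Letter supplies both. Three consequences follow for the spectra. (1) The splittings have an explicit distribution with exponential tails. (2) The width of a cluster fluctuates however many lines it contains. (3) In a grain of $N$ orbitals, a Gaussian term of order $\Delta/\sqrt N$ competes with $\Delta/g$ once $g\sim\sqrt N$.

We describe the grain by Wegner's orbital model [14]. It consists of $n\ge2$ cells with $W$ orbitals each, so $N=nW$. The cells form any connected graph with symmetric weights $w_{ab}\ge0$. The Laplacian $(Lf)_a=\sum_bw_{ab}(f_a-f_b)$ has eigenvalues $0=\ell_0<\ell_1\le\dots\le\ell_{n-1}$ and real eigenvectors normalized by $n^{-1}\sum_a\phi_m(a)\phi_{m'}(a)=\delta_{mm'}$. The one-electron Hamiltonian is real symmetric ($\beta=1$) or Hermitian ($\beta=2$), with density

$$P(H)\propto\exp\Big[-\frac{\beta W}{4}\sum_{ab}\frac{|H_{ab}|^2}{S_{ab}}\Big],\qquad S=1-\gamma L. \tag{1}$$

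Here $H_{ab}$ is a $W\times W$ block, which vanishes if $S_{ab}=0$. We write $|\cdot|$ for the Hilbert–Schmidt norm and $\|\cdot\|$ for the operator norm, and put $\alpha=2/\beta$ and $\hbar=1$. The Fermi level is at the band center. The level spacing, the golden-rule decay rates of the diffusion modes, and the conductance are

$$\Delta=\pi/N,\qquad \Gamma_m=2\gamma\ell_m,\qquad g=\Gamma_1/\Delta . \tag{2}$$

Following Ref. [4], we use a contact interaction whose strength is the inverse density of states. Its matrix elements between eigenvectors of $H$, taken with independent random signs or phases, are

$$U_{ijkl}=N\Delta\sum_{r=1}^N\psi_i^*(r)\psi_j^*(r)\psi_k(r)\psi_l(r). \tag{3}$$

To select levels, fix $q$ distinct pairs $(e_i,\nu_i)$, with $e_i$ real and $\nu_i$ a nonzero integer. Let $\epsilon_i$ be the $|\nu_i|$-th eigenvalue above $E_i=e_i\Gamma_1$, or below it if $\nu_i<0$. The low-lying clusters correspond to $e_i=0$. Other values give levels separated on the scale of the Thouless energy.

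For a $q\times q$ matrix $A$, define

$$\mathcal W(A)_{ijkl}=A_{ik}A_{jl}+A_{il}A_{jk}+(2-\beta)A_{ij}A_{kl}. \tag{4}$$

The universal interaction is $\Delta\mathcal W(1)$. Let $A^1,\dots,A^{n-1}$ be independent $q\times q$ matrices with the symmetry of $H$ and with densities proportional to $\exp[-\frac\beta4\sum_{ij}|A^m_{ij}|^2/s^m_{ij}]$, where

$$s^m_{ij}=\frac1\pi\,\frac{\Gamma_1\Gamma_m}{\Gamma_m^2+(E_i-E_j)^2},\qquad s_m\equiv s^m_{ii}=\frac{\Gamma_1}{\pi\Gamma_m}. \tag{5}$$

Let $Z$ be an independent centered Gaussian tensor with the covariances of the Wick-ordered product $:\!y_i^*y_j^*y_ky_l\!:$. The $y_i$ are independent unit Gaussians, real for $\beta=1$ and complex for $\beta=2$.

**Theorem.** *Fix the graph and the pairs $(e_i,\nu_i)$. Let $W\to\infty$ and $g\to\infty$, however slowly, with $g/\sqrt N\to\kappa\in[0,\infty)$. Then*

$$g\Big[\frac U\Delta-\mathcal W(1)\Big]\;\longrightarrow\;\sum_{m=1}^{n-1}\mathcal W(A^m)+\kappa Z \tag{6}$$

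*jointly in all entries, in distribution and with all moments. The left side is asymptotically independent of the level positions $(\epsilon_i-E_i)/\Delta$.*

The labels define $q$ distinct eigenvalues with probability tending to one. When they do not, the left side is set to zero.

We first work out what Eq. (6) means for the resonances, and then prove it. For a contact interaction, the Hartree and Fock terms of parallel spins cancel. To first order, an electron entering an empty orbital $i$ therefore has energy $\epsilon_i+\sum_jU_{ijij}$, summed over the orbitals occupied by the opposite spin. For $j\ne i$, the theorem gives

$$g\Big(\frac{U_{ijij}}\Delta-1\Big)\to u_j=\sum_m\big(A^m_{ii}A^m_{jj}+\alpha|A^m_{ij}|^2\big)+\kappa Z_{ijij}.$$

The diagonal entries of $A^m$ have variance $\alpha s_m$. The $Z_{ijij}$ are independent, with variance $\alpha^2$. Gaussian integration gives

$$\big\langle e^{\mathrm i\sum_jt_ju_j}\big\rangle=e^{-\alpha^2\kappa^2|t|^2/2}\prod_m\Big[(1+\alpha^2s_m^2|t|^2)^{-1/2}\prod_j(1-\mathrm i\alpha^2s^m_{ij}t_j)^{-1/\alpha}\Big]. \tag{7}$$

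This determines the joint law of all the lines in the cluster of level $i$.

Now take $\kappa=0$ and all $e_j=0$. Let $\delta U$ be the shift between two configurations that differ by moving $p$ opposite-spin electrons. In the limit,

$$\big\langle e^{\mathrm itg\,\delta U/\Delta}\big\rangle=\mathcal D(\sqrt{2p}\,\alpha t)^{-1/2}\,\mathcal D(\alpha^2t)^{-p/\alpha},\qquad \mathcal D(t)=\prod_m(1+s_m^2t^2). \tag{8}$$

The variance and excess kurtosis are

$$\langle\delta U^2\rangle=2p\alpha^2(1+\alpha)\frac{\Delta^2}{g^2}\sum_ms_m^2,\qquad \frac{\langle\delta U^4\rangle}{\langle\delta U^2\rangle^2}-3=\frac{3(2+\alpha^3/p)}{(1+\alpha)^2}\,\frac{\sum_ms_m^4}{(\sum_ms_m^2)^2}. \tag{9}$$

The kurtosis is independent of $g$ and stays positive as $p\to\infty$. The limit variable is a sum of independent differences of gamma variables. Hence the logarithm of $\mathrm{Prob}(|\delta U|>x\Delta/g)$ behaves as $-\pi x/\max(\alpha^2,\sqrt{2p}\,\alpha)$ for large $x$.

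For $p=1$, the variance is $1+\alpha$ times the value given by Eqs. (5) and (6) of Ref. [4]. That calculation keeps $A_{ii}A_{jj}$ and omits $\alpha|A_{ij}|^2$. The additional pairings appear in later diagrammatic work, with which Eq. (6) agrees. For example, four distinct indices and $\beta=2$ give the variance $2(\Delta/g)^2\sum_ms_m^2$ quoted in Ref. [2]. For $q=1$ and $\kappa=0$, Eq. (6) proves the participation-ratio formula of Ref. [10] in this model.

More generally, distribute $M'$ opposite-spin electrons over $M$ orbitals. The mean square width of the resulting $\binom M{M'}$ lines, counted equally, is $M'(M-M')/M$ times the sample variance $V$ of the $M$ numbers $U_{ijij}$. Given the $A^m_{ii}$, the $u_j$ are independent and identically distributed. Letting $M\to\infty$ in the limit law, we obtain

$$V\to\Big(\frac{\alpha\Delta}g\Big)^2\sum_ms_m^2(\alpha+x_m^2), \tag{10}$$

with independent real unit Gaussians $x_m$. The square-root growth of the width found in Ref. [4] thus has a random coefficient. Its square never falls below the fraction $\alpha/(1+\alpha)$ of its mean.

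A continuous box in $d\le3$ dimensions is reached by refining a cubic lattice of cells after taking the limit (6). Each $s_m$ tends to its value for the Neumann diffusion operator, and $s_{\mathbf m}\le C|\mathbf m|^{-2}$ uniformly in the mesh. The centered series (6) therefore converges in mean square, and Eqs. (8)–(10) hold with the continuum spectrum. For a wire, $\mathcal D(t)=(\cosh v-\cos v)/v^2$ with $v=\sqrt{2\pi|t|}$. The excess kurtosis for $\beta=1$ and $p=1$ is then $20/7$.

We turn to the proof. Let $\Psi$ be the $N\times q$ matrix of the selected eigenvectors, $\Psi_a$ its part in cell $a$, and $\Lambda=\mathrm{diag}(\epsilon_i)$. Define

$$Q_a=\Psi_a^\dagger\Psi_a=\frac{1+X_a}n,\qquad X_a=\sum_{m\ge1}\phi_m(a)X^m,\qquad \Phi(Q)=-\sum_a\ln\det(nQ_a).$$

The main task is to show that $\sqrt g\,X^m\to A^m$. We write the exact law of $Q$ as an explicit weight times a determinant, and show that the determinant is constant on the scale $X\sim g^{-1/2}$. Formulas of this Kac–Rice type have been used for single eigenvectors in other ensembles [15].

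Throughout, $W$ is large, $W\gamma\asymp g$ and $W\gamma^2=O(1)$. We may assume that all $S_{ab}>0$. Indeed, at fixed $W$ the tensor $U$ is bounded and its law is continuous in the weights, so zero weights can be replaced by numbers that tend to zero fast enough. The constants $c,C$ below depend on neither these numbers nor $W$.

*(i) Counting levels.* Theorem 3 of Ref. [16] concerns a direct sum of independent GOE or GUE blocks, each with off-diagonal variance equal to its inverse size, plus any fixed matrix of the same symmetry. It states that the number $\mathcal N$ of eigenvalues in an interval $I$ satisfies

$$\langle\mathcal N(\mathcal N-1)\cdots(\mathcal N-k+1)\rangle\le(CN|I|)^k,\qquad k\ge1. \tag{11}$$

Since $S_{aa}\ge1/2$, this applies to $\sqrt2H$ after conditioning on an independent remainder.

Let $1\le K\le g$ and $z=E+\mathrm iK/N$ with $E=O(\gamma)$. Put $G=(H-z)^{-1}$ and $f_a=W^{-1}\mathrm{Tr}\,G_{aa}$. We claim that, for every $k$,

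$$\mathrm{Prob}\big(\max_a|f_a-\mathrm i|>\tfrac18\big)\le C_kK^{-k},\qquad \mathrm{Prob}\big(\max_i|\epsilon_i-E_i|>K/N\big)\le C_kK^{-k}. \tag{12}$$

Summing Eq. (11) over intervals of length $K/N$ gives $\mathrm{Tr\,Im}\,G=O(N)$ in every $L^k$. Hence $W^{-2}|G|^2=O(1/K)$ in every $L^k$.

Write $H=\sum_\tau x_\tau H_\tau$, with independent unit Gaussians $x_\tau$ and mutually orthogonal matrices satisfying $|H_\tau|^2\le2/W$. Set $v_\tau=W^{-1}\mathrm{Tr}(H_\tau G)_{aa}$. Differentiation gives

$$\sum_\tau(x_\tau v_\tau-\partial_\tau v_\tau)=1+zf_a+f_a(Sf)_a+O(W^{-2}|G|^2).$$

Meyer's inequality [17] bounds the $L^k$ norm of the left side, with a constant independent of dimension, by that of

$$\Big(\sum_\tau|v_\tau|^2+\sum_{\tau\tau'}|\partial_{\tau'}v_\tau|^2\Big)^{1/2}\le\big(2W^{-3}|G|^2+4W^{-4}|G|^4\big)^{1/2}.$$

Thus $1+zf_a+f_a(Sf)_a=O(K^{-1/2})$ in every $L^k$. Since $z\to0$ and $S\to1$, smallness of these expressions forces $\max_a|f_a|$ to be bounded and each $f_a^2$ to be near $-1$. As $\mathrm{Im}f_a>0$, Markov's inequality gives the first claim.

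For the second, use $z=E_i+K/(2N)+\mathrm i\sqrt K/N$. By Eq. (11), eigenvalues outside $(E_i,E_i+K/N)$ contribute $O(K^{-1/2})$ to $N^{-1}\mathrm{Tr\,Im}\,G$ in every $L^k$. Each eigenvalue inside contributes at most $K^{-1/2}$. The interval therefore contains at least $\sqrt K/2$ eigenvalues, except with probability $C_kK^{-k}$. The same holds below $E_i$.

*(ii) The exact distribution.* Take $K\le c_0g$, with $c_0$ small enough that the windows $|\epsilon-E_i|\le K/N$ around different reference energies are disjoint. Let $\mu$ be the measure obtained by summing over all ordered $q$-tuples of distinct eigenpairs in these windows and averaging over $H$. Its mass is at most $CK^q$. Its restriction to correctly labeled tuples is the law we want, apart from the second event in Eq. (12).

Let $H_\perp$ be the restriction of $H$ to the orthogonal complement of $\Psi$. Factoring the Vandermonde determinant in Weyl's integration formula gives

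$$d\mu\propto P(H)\prod_{i<j}|\epsilon_i-\epsilon_j|^\beta\prod_i|\det(H_\perp-\epsilon_i)|^\beta\,d\Lambda\,d\Psi\,dH_\perp .$$

Under the Haar measure $d\Psi$, the $Q_a$ have the matrix Dirichlet density, proportional to $\prod_a(\det Q_a)^{\beta(W-q+1)/2-1}$.

Rotations within cells preserve $P(H)$, $Q$, $f_a$ and the spectrum. We may therefore take $\Psi_a$ to equal $Q_a^{1/2}$ on the first $q$ orbitals of its cell and zero elsewhere. Call these $nq$ orbitals the core. With $R=\mathrm{diag}(Q_a^{1/2})$, write

$$H=\begin{pmatrix}R^{-1}hR^{-1}&R^{-1}Y^\dagger\\YR^{-1}&H'\end{pmatrix},\qquad \sum_bh_{ab}=Q_a\Lambda,\qquad\sum_bY_{ab}=0 . \tag{13}$$

The two constraints express $H\Psi=\Psi\Lambda$.

Without the constraint, the rows of $Y_{ab}$ are independent Gaussians with covariance $S_{ab}Q_b/W$. Imposing it produces the factor $\prod_a[\det(SQ)_a]^{-\beta(W-q)/2}$, where $(SQ)_a=\sum_bS_{ab}Q_b$. The rows of $Y$ in cell $a$ then have covariance $\gamma\,\mathcal C_a/W$, with

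$$\gamma(\mathcal C_a)_{bc}=S_{ab}Q_b\delta_{bc}-S_{ab}Q_b(SQ)_a^{-1}S_{ac}Q_c . \tag{14}$$

Thus $Y=\sqrt\gamma\,\xi T$. Here $T$ is the column of matrices $\mathcal C_a^{1/2}$. The matrix $\xi$ is block diagonal, with $(W-q)\times nq$ blocks of independent Gaussian entries of variance $1/W$.

Near $X=0$, the $\mathcal C_a$ are bounded and Lipschitz in $X$, uniformly in $\gamma$. This is immediate for $b,c\ne a$, and the other blocks follow because row and column sums vanish. At $X=0$ we have $T^\dagger T=(1-S^2)/(n\gamma)\to2L/n$. Hence, near $X=0$, $T^\dagger T\ge c$ on the space $\mathcal E$ of core vectors $v$ with $\sum_av_a=0$.

The constraint on $h$ is solved by $h=h^{(0)}+h^{(1)}+\zeta$, where

$$h^{(0)}_{ab}=\tfrac12\delta_{ab}\{Q_a,\Lambda\},\qquad h^{(1)}_{ab}=w_{ab}(\varphi_a-\varphi_b),\qquad (L\varphi)_a=\tfrac12[Q_a,\Lambda]. \tag{15}$$

The last equation has an anti-Hermitian solution because $\sum_aQ_a=1$. The free variable $\zeta$ is Hermitian, with $\sum_b\zeta_{ab}=0$. Define

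$$|h|_Q^2=W\sum_{ab}S_{ab}^{-1}\,|Q_a^{-1/2}h_{ab}Q_b^{-1/2}|^2,$$

and let $|\cdot|_0$ be this norm at $X=0$. The variable $\theta=(\sqrt gX,\zeta)$, with $|\theta|^2=g|X|^2+|\zeta|_0^2$, lies in a Euclidean space whose dimension is independent of $W$.

The map $v\mapsto(1-\Psi\Psi^\dagger)Rv$ takes $\mathcal E$ onto the part of the core orthogonal to $\Psi$. Its Gram matrix is $\mathcal Q_{ab}=Q_a\delta_{ab}-Q_aQ_b$. On $\mathcal E$ this is a Schur complement of $\mathrm{diag}(Q_a)$, so its determinant is $n^q\prod_a\det Q_a\propto e^{-\Phi}$. In these coordinates $H_\perp-z$ is congruent to

$$\mathcal H_\theta(z)=\begin{pmatrix}B(z)&Y^\dagger\\Y&H'-z\end{pmatrix},\qquad B_{ab}(z)=h_{ab}-Q_a\Lambda Q_b-z\mathcal Q_{ab}, \tag{16}$$

with $B$, $Y$ and $T$ now restricted to $\mathcal E$. The congruence changes the determinants, and the volume element of the core block, by fixed powers of $\det\mathcal Q$. Collecting factors, we obtain

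$$d\mu=\rho\,|\Pi|\,d\theta\,dP(\xi)\,d\sigma(\Lambda,H'),\qquad\Pi=\prod_i[\det\mathcal H_\theta(\epsilon_i)]^\beta, \tag{17}$$

$$\ln\rho=b_0\Phi(Q)-\frac\beta2(W-q)\big[\Phi(Q)-\Phi(SQ)\big]-\frac\beta4|h|_Q^2 . \tag{18}$$

The measure $\sigma$ involves neither $\theta$ nor $\xi$, and $b_0$ depends only on $n,q,\beta$. We set $\rho=0$ unless all $Q_a>0$.

*(iii) The explicit weight.* First let $\theta$ be bounded, so that $X=O(g^{-1/2})$. Since $\sum_a(LX)_a=0$,

$$\Phi(Q)-\Phi(SQ)=\sum_a\mathrm{Tr}\ln\big[1-\gamma(1+X_a)^{-1}(LX)_a\big]=n\gamma\sum_m\ell_m|X^m|^2+O(\gamma|X|^3+\gamma^2|X|^2).$$

In the norm $|\cdot|_0$, the term $h^{(1)}$ is orthogonal to $h^{(0)}$ because their supports differ. It is orthogonal to $\zeta$ because $\zeta$ has zero row and column sums. The same sum rule gives $|\zeta|\le C\sqrt{\gamma/W}\,|\zeta|_0$. As $\Lambda=O(\gamma)$, the scalar product of $h^{(0)}$ and $\zeta$ is $O(\sqrt{W\gamma^3})=o(1)$. Also,

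$$|h^{(0)}|_0^2=N\,\mathrm{Tr}\Lambda^2+o(1),\qquad|h^{(1)}|_0^2=N\sum_m\Gamma_m^{-1}\big|[X^m,\Lambda]\big|^2 .$$

Both are bounded, and $|h|_Q=(1+O(|X|))|h|_0$. Uniformly for bounded $\theta$ and for $\Lambda$ in the windows, we find

$$-\frac4\beta\ln\rho=N\,\mathrm{Tr}\Lambda^2+|\zeta|_0^2+N\sum_{m,i,j}\Big[\Gamma_m+\frac{(\epsilon_i-\epsilon_j)^2}{\Gamma_m}\Big]|X^m_{ij}|^2+o(1). \tag{19}$$

For fixed $K$, the last sum, including its factor $N$, equals $\sum g|X^m_{ij}|^2/s^m_{ij}+o(1)$. This is the Gaussian weight of the $A^m$.

For large $\theta$ we use the global inequalities

$$\Phi(Q)-\Phi(SQ)\ge c\gamma\,\Phi(Q),\qquad\Phi(Q)\ge c|X|^2 . \tag{20}$$

The second follows from $\Phi=\sum_a\mathrm{Tr}[X_a-\ln(1+X_a)]$ and $X_a\le n-1$.

For the first, fix $\gamma_0>0$ such that $S_0=1-\gamma_0L$ has diagonal entries at least $1/2$. Put $\Theta=\Phi(Q)-\Phi(S_0Q)$. Convexity gives $\Phi(Q)-\Phi(SQ)\ge(\gamma/\gamma_0)\Theta$, so it suffices to prove $\Phi\le C\Theta$. Strong concavity of $\ln\det$ on $0<Q_a\le1$, together with connectivity, gives

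$$\Theta\ge\tfrac12\sum_{ab}(S_0)_{ab}|Q_b-(S_0Q)_a|^2\ge c|X|^2.$$

The eigenvalues of the matrices $Q_a^{-1}(S_0Q)_a$ are all at least $1/2$, and their total product is $e^\Theta$. Each is therefore at most $2^{nq}e^\Theta$, which implies $Q_b\le Ce^\Theta Q_a$ along every edge of the original graph. Following paths and summing over $b$, we get $1\le Ce^{n\Theta}Q_a$. If $\Theta\ge1$, this gives $\Phi\le C\Theta$ directly. If $\Theta\le1$, it gives $Q_a\ge c$, and then $\Phi\le C|X|^2\le C'\Theta$. This proves Eq. (20).

Finally, $Q_a\le1$ and the orthogonality above give $n|h|_Q\ge|h|_0\ge|\zeta|_0-C$. Consequently

$$\rho\le C\exp\big[-c|\theta|^2-cg\,\Phi(Q)\big]\ \text{ everywhere},\qquad\rho\ge c\ \text{ for }|\theta|\le1 . \tag{21}$$

*(iv) Tail bounds.* Fix $\Lambda$ and $H'$. The variables $\theta$ and $Y$ enter only $(n-1)q$ rows and columns of $\mathcal H_\theta$. Thus $\Pi$ is a real polynomial in $(\theta,Y)$ whose degree is bounded independently of $W$.

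For Gaussian polynomials of bounded degree, the $L^1$ and $L^2$ norms are comparable independently of the number of variables [18]. With $F(\theta)=\langle|\Pi|\rangle_\xi$, this means

$$F^2\le\langle\Pi^2\rangle_\xi\le CF^2 . \tag{22}$$

By Wick's theorem and Eq. (14), $\mathcal P(\theta)=e^{-k_0\Phi(SQ)}\langle\Pi^2\rangle_\xi$ is a polynomial of bounded degree for some fixed integer $k_0$. The prefactor clears the denominators $\det(SQ)_a$. Compactness of the unit sphere of coefficients shows that every such polynomial obeys

$$|\mathcal P(\theta)|^{1/2}\le C(1+|\theta|)^C\int_{|\theta'|\le1}|\mathcal P(\theta')|^{1/2}d\theta'.$$

Since $0\le\Phi(SQ)\le\Phi(Q)$, it follows that

$$F(\theta)\le Ce^{k_0\Phi(Q)/2}(1+|\theta|)^C\int_{|\theta'|\le1}F(\theta')\,d\theta' .$$

By Eq. (21), the conditional density $\rho F/\int\rho F$ of $\theta$ under $\mu$ is at most $Ce^{-c|\theta|^2}$. For the labeled levels, Eq. (12) now gives

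$$\mathrm{Prob}(\sqrt g\,|X|>K)\le C_kK^{-k}+CK^qe^{-cK^2}. \tag{23}$$

For $K>c_0g$ this probability is zero, because $X$ is bounded. All moments of $\sqrt gX$ are therefore bounded.

*(v) Constancy of the determinant.* Fix $K$, a radius $r_0$, a small $d_0>0$ and a large $K'\ge K$. Put $z_i=E_i+\mathrm iK'/N$, $G'=(H'-z_i)^{-1}$ and $\Xi=\xi^\dagger G'\xi$. Consider a correctly labeled tuple in the windows with three properties:

- (a) $|\theta|\le r_0$.
- (b) Every $\epsilon_i$ and $E_i$ is at least $d_0/N$ away from the spectrum of $H_\perp$.
- (c) $\|\Xi-\mathrm i\|\le1/2$ at every $z_i$.

By step (iv), property (a) fails with probability at most $CK^qe^{-cr_0^2}$. By Eq. (11) with $k=1,2$, property (b) fails with probability at most $CKd_0$.

For (c), note that $G-(0\oplus G')$ has rank at most $nq$ and norm at most $2N/K'$. Outside the first event in Eq. (12), we therefore have $|W^{-1}\mathrm{Tr}\,G'_{aa}-\mathrm i|\le1/4$ and $W^{-2}|G'|^2\le C/K'$. Fix such an $H'$. For Gaussian $\xi$, the mean of $\Xi$ is diagonal with entries $W^{-1}\mathrm{Tr}\,G'_{aa}$, and its entries have variance at most $CW^{-2}|G'|^2$. So (c) fails with Gaussian probability at most $C/K'$. By Eq. (22) and the Cauchy–Schwarz inequality, the $\mu$-measure of this failure is at most $CK^q/\sqrt{K'}$.

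Choosing first $K$, and then $r_0,d_0,K'$, makes all exceptional probabilities as small as we please. Constants may now depend on these choices.

Assume (a)–(c), and let $|\theta'|\le r_0$. For $E=\epsilon_i$ or $E=E_i$,

$$\mathcal H_{\theta'}(E)-\mathcal H_\theta(E)=\mathcal V\,\Omega\,\mathcal V^\dagger,\qquad\mathcal V=\begin{pmatrix}\sqrt\gamma&0\\0&\xi\end{pmatrix},\qquad\Omega=\begin{pmatrix}\delta B/\gamma&\delta T^\dagger\\\delta T&0\end{pmatrix}. \tag{24}$$

Equations (15) and (16) give $\delta B=O(\gamma g^{-1/2})$. The matrix square root is Hölder continuous with exponent $1/2$, so $\delta T=O(g^{-1/4})$. Hence $\Omega=O(g^{-1/4})$.

It remains to bound $\mathcal G(z)=\mathcal V^\dagger\mathcal H_\theta(z)^{-1}\mathcal V$, a matrix of fixed size. With $\Sigma=B(z_i)/\gamma-T^\dagger\Xi T$, block inversion gives

$$\mathcal G(z_i)=\begin{pmatrix}\Sigma^{-1}&-\Sigma^{-1}T^\dagger\Xi\\-\Xi T\Sigma^{-1}&\Xi+\Xi T\Sigma^{-1}T^\dagger\Xi\end{pmatrix}.$$

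Property (c) implies $-\mathrm{Im}\,\Sigma\ge T^\dagger T/2\ge c$, so $\mathcal G(z_i)$ is bounded. By (b), every eigenvalue $\lambda$ of $H_\perp$ satisfies

$$\Big|\frac1{\lambda-E}-\frac1{\lambda-z_i}\Big|\le2\Big(1+\frac{2K'}{d_0}\Big)\,\mathrm{Im}\frac1{\lambda-z_i}.$$

Now $\mathcal G(z)$ has the form $J^\dagger(H_\perp-z)^{-1}J$ with $J$ independent of $z$. Therefore $\|\mathcal G(E)-\mathcal G(z_i)\|\le C\|\mathrm{Im}\,\mathcal G(z_i)\|$, and $\mathcal G(E)$ is bounded too. For $0\le t\le1$, we conclude that

$$\frac{\det[\mathcal H_\theta(E)+t\mathcal V\Omega\mathcal V^\dagger]}{\det\mathcal H_\theta(E)}=\det[1+t\,\Omega\,\mathcal G(E)]=1+O(g^{-1/4}). \tag{25}$$

At $t=1$, this says that $\Pi$ is constant on the ball $|\theta'|\le r_0$, up to a factor $1+O(g^{-1/4})$. Moreover, no eigenvalue crosses zero as $t$ varies. By Sylvester's law of inertia, the number of eigenvalues of $H_\perp$ below each $\epsilon_i$ and $E_i$ is the same for $\theta'$ as for $\theta$. The tuple is thus correctly labeled throughout the ball.

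Call $(\Lambda,H',\xi)$ regular if both conclusions hold on the ball. This condition does not involve $\theta$. With probability arbitrarily close to one, the triple is regular and $\theta$ lies in the ball. Given a regular triple, Eq. (17) makes the density of $\theta$ in the ball proportional to $\rho\,[1+O(g^{-1/4})]$. Equation (19) then proves that $\sqrt gX^m\to A^m$ jointly, and independently of the level positions.

*(vi) The quartic sums.* Invariance under rotations within cells gives $\Psi_a=O_aQ_a^{1/2}$. The $O_a$ are independent Haar-distributed $W\times q$ frames, independent of $Q$ and $\Lambda$. In each cell write $\sqrt WO_a=y(1+\Upsilon)^{-1/2}$, where $y$ has independent unit Gaussian entries and $\Upsilon=y^\dagger y/W-1$. Wick ordering gives the identity

$$\frac1W\sum_ry^*_{ri}y^*_{rj}y_{rk}y_{rl}=\big[\mathcal W(1+\Upsilon)-\mathcal W(\Upsilon)\big]_{ijkl}+\frac1W\sum_r:\!y^*_{ri}y^*_{rj}y_{rk}y_{rl}\!:\,.$$

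The term $\mathcal W(\Upsilon)$ is $O(1/W)$ in every $L^k$. The last term, multiplied by $\sqrt W$, has bounded moments and tends to a copy of $Z$ by the central limit theorem.

To pass from $y$ to $\sqrt N\Psi_a$, multiply on the right by $(1+\Upsilon)^{-1/2}(1+X_a)^{1/2}$. This turns $\mathcal W(1+\Upsilon)$ exactly into $\mathcal W(1+X_a)$. The multiplier tends to one in probability and has bounded moments, since $(1+\Upsilon)^{-1}$ is an inverse Wishart matrix. On averaging over cells, the terms linear in $X_a$ cancel, leaving

$$\frac U\Delta=\mathcal W(1)+\sum_m\mathcal W(X^m)+\frac{Z_W}{\sqrt N}. \tag{26}$$

Here $Z_W$ has bounded moments and converges to $Z$, independently of $X$ and $\Lambda$. Step (v) gives convergence in distribution in Eq. (6), and Eq. (23) gives convergence of all moments. ∎

The theorem has a definite range of validity. It concerns the orbital model at the band center, with the continuum limit taken last. Its application to spectra uses a contact interaction to first order, as in Ref. [4], and omits Fermi-liquid renormalization and the rearrangement of orbitals. It fixes the positions of the lines, whose weights depend also on the tunneling and relaxation rates. We have not obtained an error bound useful at $g\approx5$, the value inferred for the aluminum particles.

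The use of Slater determinants is less restrictive. The first-order energies of states with definite spin are also functions of the $U_{ijij}$, whose joint law is contained in Eq. (6). For example, take a set of doubly occupied orbitals with one hole in $j$. Adding an electron to $i$ costs a $j$-independent energy plus $U_{ijij}$ for the singlet, or minus $U_{ijij}$ for the triplet. Moving the hole shifts either line according to Eq. (8) with $p=1$.

In conclusion, for $1\ll g\ll\sqrt N$ the leading correction to the universal interaction is a sum of squares of Gaussian matrices, one for each diffusion mode. The slowest modes carry a finite share of its variance, so the resonance shifts stay non-Gaussian at large $g$. Their distribution and that of the cluster widths are fixed by the diffusion spectrum. In particular, the kurtosis in Eq. (9) depends only on the symmetry class, the number of electrons moved and the shape of the grain, and can be tested without knowing $g$.

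---

[1] I. L. Kurland, I. L. Aleiner, and B. L. Altshuler, Phys. Rev. B **62**, 14886 (2000).

[2] I. L. Aleiner, P. W. Brouwer, and L. I. Glazman, Phys. Rep. **358**, 309 (2002); cond-mat/0103008, Eq. (51).

[3] J. von Delft and D. C. Ralph, Phys. Rep. **345**, 61 (2001).

[4] O. Agam, N. S. Wingreen, B. L. Altshuler, D. C. Ralph, and M. Tinkham, Phys. Rev. Lett. **78**, 1956 (1997); cond-mat/9611115.

[5] Ya. M. Blanter, Phys. Rev. B **54**, 12807 (1996); Ya. M. Blanter and A. D. Mirlin, Phys. Rev. E **55**, 6514 (1997). The Lorentzian in Eq. (5) is the variance expected from these works and from M. Feingold and A. Peres, Phys. Rev. A **34**, 591 (1986).

[6] Y. Alhassid, H. A. Weidenmüller, and A. Wobst, Phys. Rev. B **72**, 045318 (2005).

[7] Y. Alhassid, Ph. Jacquod, and A. Wobst, Phys. Rev. B **61**, R13357 (2000).

[8] L. Kaplan and Y. Alhassid, arXiv:0802.2410.

[9] Y. V. Fyodorov and A. D. Mirlin, Phys. Rev. B **51**, 13403 (1995).

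[10] V. N. Prigodin and B. L. Altshuler, Phys. Rev. Lett. **80**, 1944 (1998); cond-mat/9703071, Eq. (4).

[11] G. Cipolloni, L. Erdős, and D. Schröder, Ann. Probab. **50**, 984 (2022).

[12] H.-T. Yau and J. Yin, arXiv:2501.01718; L. Erdős and V. Riabov, arXiv:2506.06441.

[13] P. Ghosal and G. Remy, arXiv:2611.15085.

[14] F. J. Wegner, Phys. Rev. B **19**, 783 (1979); S. Iida, H. A. Weidenmüller, and J. A. Zuk, Ann. Phys. (N.Y.) **200**, 219 (1990).

[15] Y. V. Fyodorov, M. Shcherbina, and T. Shcherbina, arXiv:2611.12858; Y. Han, arXiv:2612.04018.

[16] R. Peled, J. Schenker, M. Shamis, and S. Sodin, *On the Wegner orbital model*, Int. Math. Res. Not. (2019); arXiv:1608.02922.

[17] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. (Springer, 2006), Sec. 1.5.

[18] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chap. 5.
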